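\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\Topic}[1]{\smallskip\noindent\emph{#1.}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NP}{\textsc{NP}}
\newcommand{\NEXP}{\textsc{NExpTime}}
\newcommand{\ACK}{\textsc{Ackermann}}
\newcommand{\VASS}{\mathbf{VASS}}
\newcommand{\gain}{\mathsf{Gain}}
\newcommand{\vals}{\mathsf{Vals}}
\newcommand{\Sum}{\mathsf{Sum}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\clk}{\mathrm{clk}}
\newcommand{\dat}{\mathrm{dat}}
\newcommand{\gin}{g_{\mathrm{in}}}
\newcommand{\gout}{g_{\mathrm{out}}}

\title{Long-Run Averages of Non-Regular Computations\\ of Vector Addition Systems with States}
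\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the long-run average cost of infinite computations of vector addition systems with states (VASS), where the cost of a configuration is a state-dependent linear combination of its counters.
For integer-valued VASS, Chatterjee, Henzinger and Otop proved that it is \NP-complete to decide whether some \emph{lasso-shaped} computation has average cost at most a given threshold. They left the problem for arbitrary computations open.
We show that it is (a)~\NEXP-complete when numbers are written in binary, and (b)~\NP-complete when they are written in unary.
The same bounds hold for the existence of a computation whose average cost is less than infinity.
We also answer their two questions on natural-valued VASS:
(c)~the threshold problem is \ACK-complete for state-independent costs, with no assumption on the coefficients, and
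(d)~the existence of a computation of finite average cost is undecidable for state-dependent costs.
\end{abstract}

\section{Introduction}

\Topic{Vector addition systems with states (VASS)}
A VASS is a finite automaton whose transitions add integer vectors to a tuple of counters.
In a natural-valued VASS a transition is blocked if it would make a counter negative. In an integer-valued VASS it is never blocked.

\Topic{Long-run average property}
Chatterjee, Henzinger and Otop~\cite{CHO19} charge each configuration a linear combination of its counters, and define the value of a computation as the limit inferior of its average charges.
The coefficients may depend on the state; if they do not, the cost function is \emph{uniform}.
The \emph{average-value} problem asks for a computation of value at most a threshold, and the \emph{finite-value} problem for one of value less than $\infty$.
The \emph{regular} variants admit only computations that follow an ultimately periodic path.

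\Topic{Previous results}
The main theorem of~\cite{CHO19} is that both regular problems are \NP-complete for integer-valued VASS.
For natural-valued VASS, that paper proves that the average-value problem is undecidable in general, that it is decidable for uniform cost functions without zero coefficients, and that the regular finite-value problem is decidable.
It leaves three cases open: the non-regular problems for integer-valued VASS, uniform cost functions with zero coefficients for natural-valued VASS, and the finite-value problem for natural-valued VASS.
To our knowledge, even decidability has remained open in all three.

\Topic{Our contributions}
We settle the three cases.
\begin{enumerate}
\item For uniform cost functions and natural-valued VASS, the average-value problem is \ACK-complete (Theorem~\ref{th:uniform}). Decidability was conjectured in~\cite{CHO19}.
\item For general cost functions and integer-valued VASS, the average-value and finite-value problems are \NEXP-complete, and they are \NP-complete under unary encoding (Theorem~\ref{th:main}).
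\item For general cost functions and natural-valued VASS, the finite-value problem is undecidable (Theorem~\ref{th:undec}).
\end{enumerate}
The second item is our main result. Since $\NP\neq\NEXP$, it shows unconditionally that arbitrary computations are harder to analyze than regular ones.
The reason is that a computation of low value may have to iterate exponentially many different cycles in a prescribed order.
We prove that this can be forced with binary coefficients but not with unary ones.

\Topic{Related works}
The follow-up paper~\cite{CHO20} bounds the average of each counter separately, and obtains \NP-completeness for integer-valued VASS. In that model one counter cannot compensate for another.
Uniform costs with one counter correspond to average-energy games~\cite{BMRLL18,BHMRZ17}.
From~\cite{CHO19} we take the path characteristics $\gain$ and $\vals$, the quadratic form of a sequence of iterated cycles, and the idea of reordering cycles.
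Similar order-dependent quadratic forms occur in membership problems for Heisenberg groups~\cite{COSW19} and in Haim-Kislev's formula for the symplectic capacity of a polytope~\cite{HK19}.
Other tools are credited where they are used. Two technical proofs are given in the appendix.

\section{Preliminaries}

Vectors are compared componentwise, $x[i]$ is the $i$-th component of $x$, and $\|x\|$ is its Euclidean norm.

\subsection{Vector addition systems with states (VASS)}

A $k$-dimensional VASS consists of a finite set $Q$ of states, a set $Q_0\subseteq Q$ of initial states, and a finite set $\delta\subseteq Q\times Q\times\Z^k$ of transitions.
A transition $(q,q',y)$ with \emph{update} $y$ leads from the configuration $(q,z)$ to $(q',z+y)$.
A \emph{computation} is an infinite sequence of such steps that starts in $Q_0\times\{0\}$.
In the class $\VASS(\Z)$ the counters range over $\Z$, and in $\VASS(\N)$ they must stay in $\N$.

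\Paragraph{Paths and cycles}
A \emph{path} is a sequence of consecutive transitions. It is \emph{initial} if it starts in $Q_0$, \emph{acyclic} if it repeats no state, and a \emph{cycle} if it ends where it starts.
A nonempty cycle is \emph{simple} if it has no other repetition of states.
We write $\gain(\rho)$ for the sum of the updates of a finite path $\rho$.
The \emph{cycle decomposition} of $\rho$ repeatedly deletes the simple cycle that closes first, until an acyclic path remains.
We use the same terms in other directed graphs.

\subsection{Decision problems}

A \emph{cost function} is given by a labeling $l\colon Q\to\N^k$, and assigns the cost $l(q)\cdot z$ to $(q,z)$. It is \emph{uniform} if $l$ is constant.
The \emph{value} of a computation with costs $f_0,f_1,\ldots$ is $\liminf_{n\to\infty}\frac1n\sum_{i<n}f_i$.
Numbers are written in binary unless stated otherwise.

\begin{definition}
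The \emph{average-value} problem asks, for a VASS, a cost function and $\lambda\in\Q$, whether some computation has value at most $\lambda$.
The \emph{finite-value} problem asks whether some computation has value less than $\infty$.
In the \emph{regular} variants, the path of the computation must have the form $\alpha\beta^\omega$.
\end{definition}

\begin{example}\label{ex:one}
Take an integer-valued VASS with states $p,q$, all four transitions between them, and labels $l(p)=(1,0)$, $l(q)=(0,1)$.
Transitions leaving $p$ have update $(1,-2)$, and those leaving $q$ have update $(2,1)$.
If a cycle leaves $p$ exactly $i$ times and $q$ exactly $j$ times, then each of its iterations costs $i^2+j^2$ more than the previous one. So every regular computation has value $\infty$.
However, from any fixed configuration, $m$ steps in $p$ followed by $m$ steps in $q$ cost $-m^2+O(m)$. Repeating this with rapidly growing $m$ gives the value $-\infty$.
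\end{example}

\Paragraph{Organization}
Sections~\ref{s:uniform}, \ref{s:integer} and~\ref{s:natural} prove the three results in the order listed above. They can be read independently.

\section{Uniform cost functions}\label{s:uniform}

\begin{theorem}\label{th:uniform}
For $\VASS(\N)$ with uniform cost functions, the average-value problem and its regular variant are \ACK-complete.
\end{theorem}

Configuration reachability reduces to both problems~\cite{CHO19} and is \ACK-hard~\cite{CO21,Ler21}.
For the upper bound, fix a VASS, a cost vector $a\in\N^k$ and a threshold $\lambda$. Costs are nonnegative, so we assume $\lambda\ge0$.
A counter $i$ is \emph{charged} if $a[i]>0$, and \emph{free} otherwise.
We write $c\preceq c'$ if the configuration $c'$ arises from $c$ by adding nonnegative amounts to free counters.
A path that can be executed from $c$ can then be executed from $c'$ at the same cost.

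\subsection{Anchors and good cycles}

Take a state $q$ and a valuation $u$ of the charged counters of cost at most $\lambda$.
Consider the downward closure of the set of valuations $y$ of the free counters for which $(q,u,y)$ is reachable; such sets are studied as filtered covers in~\cite{BFLZ12}.
It is the union of its finitely many maximal subsets of the form $\{y:y\le y^*\}$, where $y^*$ has entries in $\N\cup\{\omega\}$.
We call each such $(q,u,y^*)$ an \emph{anchor}.

Given an anchor, let $\Omega$ be the set of its $\omega$-entries. Let $G_\Omega$ be the configuration graph of the VASS without the counters in $\Omega$. The anchor is a vertex of $G_\Omega$.
In this section, the gain of a path of $G_\Omega$ means its gain on $\Omega$. Maximality of $y^*$ has two consequences.
\begin{enumerate}[label=(A\arabic*)]
\item Some reachable configurations agree with the anchor outside $\Omega$ and are arbitrarily large on all of $\Omega$.
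\item In $G_\Omega$, the anchor reaches no vertex that is strictly $\preceq$-above it.
\end{enumerate}
For (A1), apply Dickson's lemma to reachable valuations that dominate $y^*$ with $\omega$ replaced by $1,2,\ldots$. The limit of a nondecreasing subsequence is at least $y^*$, and hence equal to $y^*$.
A path violating (A2), executed from the configurations in (A1), would show that $y^*$ is not maximal.

A \emph{good cycle} is a nonempty cycle of $G_\Omega$ that starts at the anchor and has nonnegative gain. Let $G$ be the union of all good cycles; we discard anchors that have none.
The \emph{excess} $\ex(\rho)$ of a path is the total cost of the sources of its edges minus $\lambda|\rho|$.
An infinite path in $G$ from the anchor, with prefixes $\rho_n$ of length $n$, is \emph{winning} if the vectors $\gain(\rho_n)$ are bounded from below and $\liminf\ex(\rho_n)/n\le0$.

\begin{lemma}\label{l:anchors}
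(1)~For every $H$, the graph $G$ has finitely many vertices of cost at most $H$.
(2)~A computation of value at most $\lambda$ exists if and only if some anchor has a winning path.
(3)~A regular one exists if and only if some anchor has a good cycle of excess at most $0$.
\end{lemma}
\begin{proof}
(1)~Otherwise Dickson's lemma gives distinct vertices $g\preceq g'$ of $G$. Go from the anchor to $g'$, and then use the transitions of a path from $g$ to the anchor. This contradicts (A2).

(2)~A winning path can be executed from a reachable configuration by (A1).
Conversely, since costs are integers, a computation of value at most $\lambda$ has infinitely many positions of cost at most $\lambda$.
Among them is a subsequence $c_1\preceq c_2\preceq\cdots$, and all its terms lie below one anchor.
After we drop finitely many terms, the $c_i$ agree outside $\Omega$.
The transitions after $c_1$, executed from the anchor, form a sequence of good cycles with unchanged costs. Their prefix gains are bounded from below because counters are nonnegative.

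(3)~A good cycle can be iterated by (A1). Conversely, the period of a regular computation of finite value decreases no counter and preserves the charged ones. So in (2) we can choose the $c_i$ one period apart.
\end{proof}

\subsection{Reduction to a finite graph}

Fix an anchor. Let $\Omega^+$ be the set of counters on which some good cycle has positive gain, and let $\Omega^0=\Omega\setminus\Omega^+$.

Every cycle $\gamma$ of $G$ is a factor of a good cycle. Indeed, take a good cycle that uses each edge of $\gamma$ more often than $\gamma$ does, subtract $\gamma$, take an Euler tour of the rest, and insert $\gamma$ again.
Hence there is a good cycle $\Gamma_0$ with positive gain on all of $\Omega^+$ and with cyclic factors $\gamma_1,\ldots,\gamma_r$ whose gains form a basis of the space spanned by the gains of all cycles of $G$.

Call $y\in\R_{\ge0}^\Omega$ \emph{admissible} if $y\cdot\gain(\gamma)\le\ex(\gamma)$ for every cycle $\gamma$ made of edges of $\Gamma_0$.
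Let $C$ be the total cost of $\Gamma_0$.
Apply this inequality to $\gamma_i$ and to $\Gamma_0$ with $\gamma_i$ deleted. As $y\cdot\gain(\Gamma_0)\ge0$, we get $|y\cdot\gain(\gamma_i)|\le C$.
The coordinates of $\gain(\gamma)$ in our basis are $O(|\gamma|)$. So from $\Gamma_0$ we can compute $K\in\N$ such that
\begin{equation}\label{eq:K}
y\cdot\gain(\gamma)\le K|\gamma|\qquad\text{for all admissible $y$ and all cycles $\gamma$ of $G$.}
\end{equation}

A simple cycle $\gamma$ of $G$ is \emph{cheap} if $\ex(\gamma)<(K+1)|\gamma|$. Let $L$ be the finite set of vertices of $G$ of cost less than $\lambda+K+2$.
A vertex contributes at least $1$ to $\ex(\gamma)-(K+1)|\gamma|$ if it is outside $L$, and at least $-(\lambda+K+1)$ otherwise.
So a cheap cycle meets $L$ and has length at most $|L|(\lambda+K+2)$.
Let $G_0$ be the finite graph formed by $\Gamma_0$ and all cheap cycles.

\begin{lemma}\label{l:finite-graph}
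The anchor has a winning path if and only if $G_0$ has a nonempty finite multiset of nonempty cycles with nonnegative total gain such that
\begin{enumerate}[label=(\alph*)]
\item the total excess is negative, or
\item the total excess is at most $0$, and each cycle has gain $0$ on $\Omega^0$.
\end{enumerate}
It has a good cycle of excess at most $0$ if and only if (a) holds or $G_0$ contains such a cycle.
\end{lemma}
\begin{proof}
\emph{Sufficiency.} Extend $\Gamma_0$ by further good cycles to a cycle $\Gamma$ that visits all vertices of $G_0$.
Let $\Gamma_m$, for $m\ge1$, be $\Gamma$ with $m$ consecutive copies of each cycle of the multiset inserted. It is a good cycle.
In case (a) its excess is negative for large $m$, and we iterate it.
In case (b) there is $D\in\N$ such that all prefixes of $\Gamma_m$ have gain at least $-Dm$ on $\Omega^+$ and at least $-D$ on $\Omega^0$.
Each $\Gamma_m$ has gain at least $1$ on $\Omega^+$, excess at most $\ex(\Gamma)$, and length at least $m$.
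Hence $\Gamma_1^D\Gamma_2^D\Gamma_3^D\cdots$ is winning.

\emph{Necessity.} Suppose that (a) fails. By Farkas' lemma, there is $y\ge0$ such that $\red(\gamma):=\ex(\gamma)-y\cdot\gain(\gamma)$ is nonnegative on all cycles of $G_0$. This $y$ is admissible.
By~\eqref{eq:K}, every simple cycle of $G$ that is not contained in $G_0$ satisfies $\red(\gamma)\ge|\gamma|$.
A good cycle of excess at most $0$ has $\red\le0$, so it lies in $G_0$. This proves the last claim.

Now take a winning path, and let $n$ range over an infinite set on which $\ex(\rho_n)\le o(n)$. Then $\red(\rho_n)\le o(n)$.
By Lemma~\ref{l:anchors}(1), all but finitely many edges of $G$ have $\red\ge1$, so acyclic paths $\sigma$ satisfy $\red(\sigma)\ge|\sigma|-O(1)$.
The cycle decomposition therefore shows that only $o(n)$ steps of $\rho_n$ are outside $G_0$.

Label each visit of the path to a vertex of $G_0$ with the gain on $\Omega^0$ accumulated so far. Only finitely many labels occur.
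Otherwise, as gains are bounded from below, Dickson's lemma gives a cycle of $G$ whose gain is nonnegative, and nonzero on $\Omega^0$. Inserting it into a good cycle contradicts the definition of $\Omega^0$.

Thus, apart from $o(n)$ steps, $\rho_n$ consists of $o(n)$ paths in one finite graph of labeled vertices.
The simple cycles $\beta_1,\ldots,\beta_p$ of that graph project to cycles of $G_0$ with gain $0$ on $\Omega^0$, and copies of them account for all but $o(n)$ steps of $\rho_n$.
Each remaining step has bounded gain and excess at least $-\lambda$.
Divide the multiplicities by $n$ and pass to a limit point $\nu\ge0$. Then
\[
\sum_i\nu_i|\beta_i|=1,\qquad \sum_i\nu_i\gain(\beta_i)\ge0,\qquad \sum_i\nu_i\ex(\beta_i)\le0 .
\]
This system has a rational solution, and clearing denominators gives (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
Let $F_0(s)=s+1$ and $F_{d+1}(s)=F_d^{s+1}(s)$. We use the following result~\cite{LS19,HMW10}.
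Given a labeled natural-valued VASS of dimension $d$ and two configurations, of total size $s$, one can in time $F_{O(d)}(s)$ find a run between them if there is one, and compute the subword closure of the labels of all such runs.

A \emph{query} asks for a finite run from a given configuration, cut into three segments, whose end configurations and transition counts satisfy a Presburger formula.
It reduces in elementary time to reachability in dimension $d=k+3|\delta|$: count the transitions of each segment, and finally subtract an element of the semilinear set defined by the formula.
By emitting letters during this subtraction, we also obtain the downward closure of the set of configurations at the first cut.

Such downward closures give the anchors. For each anchor, queries on $G_\Omega$ give $\Omega^+$.
At most $k+1$ successive queries give $\Gamma_0$; each asks for a good cycle with a cyclic factor whose gain is outside the span found so far.
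One more downward closure bounds the finite set $L$. Membership of a vertex or an edge in $G$ is a query, so we obtain $L$ and $G_0$.

The conditions of Lemma~\ref{l:finite-graph} are Presburger properties of the edge counts of cycles of $G_0$, because powers of $k+2$ cycles suffice by Carath\'eodory's theorem. They are decidable in time elementary in the size of $G_0$.
Altogether there are $O(k)$ successive stages, each taking time $F_{O(d)}$ of the size of the data computed before. The total time is Ackermannian.
\end{proof}

\section{General cost functions and $\VASS(\Z)$}\label{s:integer}

This section proves our main result.

\begin{theorem}\label{th:main}
The average-value and finite-value problems for $\VASS(\Z)$ with general cost functions are \NEXP-complete. They are \NP-complete if updates and labels are written in unary.
The \NEXP{} lower bound holds even for updates in $\{-1,0,1\}^k$, and under the promise that either some computation has value $-\infty$ or all computations have value $\infty$.
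\end{theorem}

\Paragraph{The plan of the proof}
The cost of a long path is a quadratic term plus a linear term.
If the quadratic term can be negative, then the value $-\infty$ is attained, as in Example~\ref{ex:one}. Section~\ref{s:negative} bounds the number of cycles needed for this.
Otherwise the linear term determines the optimal value, and Section~\ref{s:linear} gives witnesses of polynomial size.
Section~\ref{s:hard} proves the lower bounds.

\subsection{The quadratic term}\label{s:negative}

As an argument of a linear map, or in a sum, a finite path stands for its vector of transition counts in $\R^\delta$.
Let $\gain,\vals\colon\R^\delta\to\R^k$ be the linear maps that send a transition $(q,q',y)$ to $y$ and to $l(q)$, respectively. Put
\[
B(x,y)=\gain(x)\cdot\vals(y),\qquad [x,y]=B(x,y)-B(y,x),\qquad \Sum(e_1\cdots e_n)=\sum_{i<j}B(e_i,e_j).
\]
The computation with path $e_1e_2\cdots$ has value $\liminf\Sum(e_1\cdots e_n)/n$.
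For vectors $x_1,\ldots,x_p$ with sum $x$, define
\begin{equation}\label{eq:Phi}
\Phi(x_1,\ldots,x_p)=\frac12\sum_iB(x_i,x_i)+\sum_{i<j}B(x_i,x_j)=\frac12B(x,x)+\frac12\sum_{i<j}[x_i,x_j].
\end{equation}
Merging adjacent proportional arguments does not change $\Phi$.

\begin{lemma}\label{l:deletion}
Suppose that deleting cycles $c_1,\ldots,c_p$, in this order, turns a path $\rho$ into $s$. Let $\alpha_i$ be the part of the path that precedes $c_i$ when $c_i$ is deleted. Then
\[
\Sum(\rho)=\Sum(s)+\Phi(c_1,\ldots,c_p)+\sum_i w(\alpha_i,c_i,s),
\]
where $w(\alpha,c,s)=\Sum(c)-\frac12B(c,c)+B(\alpha,c)+B(c,s-\alpha)$.
\end{lemma}
\begin{proof}
We have $\Sum(\alpha c\beta)-\Sum(\alpha\beta)=\Sum(c)+B(\alpha,c)+B(c,\beta)$.
When $c_i$ is deleted, the part after it has transition counts $s-\alpha_i+\sum_{j>i}c_j$. Sum over $i$.
\end{proof}

In the cycle decomposition, $s$ and all $\alpha_i,c_i$ have length at most $|Q|$. So for this decomposition
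\begin{equation}\label{eq:approx}
\Sum(\rho)=\Phi(c_1,\ldots,c_p)+O(|\rho|).
\end{equation}

A \emph{component} is the set $F$ of transitions of some nonempty cycle reachable from $Q_0$; it need not be maximal.
Let $C_F$ be the cone of nonnegative circulations supported in $F$. It is generated by the simple cycles in $F$.
We call $F$ \emph{negative} if $\Phi(x_1,\ldots,x_p)<0$ for some $x_1,\ldots,x_p\in C_F$.

By~\eqref{eq:Phi}, $\Phi(\ldots,y+z,\ldots)$ is the mean of $\Phi(\ldots,y,z,\ldots)$ and $\Phi(\ldots,z,y,\ldots)$.
So $F$ is negative if and only if it has a \emph{negative sequence}: simple cycles $c_1,\ldots,c_p$ with $\Phi(t_1c_1,\ldots,t_pc_p)<0$ for some $t\ge0$.

\begin{lemma}\label{l:negative}
If some component is negative, then some computation has value $-\infty$.
\end{lemma}
\begin{proof}
Take a negative sequence. By continuity and scaling, we may take $t$ integral.
Fix a cycle through all states of the component, and let $\eta_N$ be this cycle with $Nt_i$ copies of each $c_i$ inserted. By first repeating the fixed cycle $p$ times, we can insert them in the order $c_1,\ldots,c_p$.
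For every fixed initial path $u$ to the start of $\eta_N$, Lemma~\ref{l:deletion} gives $\Sum(u\eta_N)=N^2\Phi(t_1c_1,\ldots,t_pc_p)+O(N)$, while $|u\eta_N|=O(N)$.
Hence $u\eta_{N_1}\eta_{N_2}\cdots$ has value $-\infty$ if the $N_j$ grow fast enough.
\end{proof}

The next lemma accounts for the difference between the two encodings.
Its first step is a known property of almost copositive matrices~\cite{CHL70,Val89}, and its last step uses a determinant potential from regression analysis~\cite{LW82}. We prove both.

\begin{lemma}\label{l:short}
Let $H\ge1$ bound $B(c,c)$ and $\|\vals(c)\|^2$ for all simple cycles $c$. Every negative component has a negative sequence of length at most $4k^4H^3+2$.
\end{lemma}
\begin{proof}
Take a shortest negative sequence $c_1,\ldots,c_p$, and assume $r:=p-2\ge1$. Put $\varphi_i=\gain(c_i)$ and $\psi_i=\vals(c_i)$.
Let $M$ be the symmetric integer matrix with $M_{ij}=\varphi_i\cdot\psi_j$ for $i\le j$.
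Then $t^TMt<0$ for some $t\ge0$. By minimality, $z^TMz\ge0$ for every $z\ge0$ that has a zero entry.

\emph{Step 1: the leading $r\times r$ submatrix $M'$ is positive definite.}
Suppose that $z\ne0$ vanishes in the last two coordinates and $z^TMz\le0$. Choose its sign so that $t^TMz\le0$.
Then the form is negative at $t+sz$ for all $s\ge0$.
If $z$ had a negative entry, some such vector would be nonnegative with a zero entry, which is impossible.
So $z\ge0$ and $z^TMz=0$.
Increasing any single entry of $z$ leaves a zero entry, and thus keeps the form nonnegative. Hence $Mz\ge0$ and $t^TMz=0$.
But then the same argument gives $-z\ge0$, a contradiction.

\emph{Step 2: the Cholesky factor.}
Write $M'=U^TU$, with $U$ upper triangular and $U_{ii}>0$.
Since $M'$ is integral, $\prod_iU_{ii}^2=\det M'\ge1$. By the inequality of arithmetic and geometric means, $\sum_iU_{ii}\ge r$.
Define $\kappa_i=(\varphi_i-\sum_{h<i}U_{hi}\kappa_h)/U_{ii}\in\R^k$.
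From $\varphi_i\cdot\psi_j=\sum_{h\le i}U_{hi}U_{hj}$ we get, by induction on $i$, that $U_{ij}=\kappa_i\cdot\psi_j$ for $i\le j\le r$.

Put $V_i=\sum_{j=i}^r\psi_j\psi_j^T$ and $\ell_i=\psi_i^TV_i^{-1}\psi_i$, where $V_i$ is inverted on its range. Then
\[
U_{ii}^2=(\kappa_i\cdot\psi_i)^2\le(\kappa_i^TV_i\kappa_i)\,\ell_i,\qquad
\sum_i\kappa_i^TV_i\kappa_i=\sum_{i\le j}U_{ij}^2=\operatorname{tr}M'\le rH .
\]
By the Cauchy--Schwarz inequality, $r^2\le rH\sum_i\ell_i$.

\emph{Step 3: bounding $\sum_i\ell_i$.}
Let $D_i$ be the product of the nonzero eigenvalues of $V_i$. Up to sign it is a coefficient of the characteristic polynomial, so it is an integer, and $1\le D_i\le(rH)^k$.
On the range of $V_i$, the matrix $V_{i+1}=V_i-\psi_i\psi_i^T$ has determinant $(1-\ell_i)D_i$.
Hence $\ell_i\le1$, and $\ell_i\le\ln(D_i/D_{i+1})$ if $V_i$ and $V_{i+1}$ have equal rank.
The ranks differ for at most $k$ indices, including $i=r$. The other indices form at most $k$ intervals, on each of which the logarithms telescope.
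So $\sum_i\ell_i\le k+k^2\ln(rH)\le2k^2\sqrt{rH}$.
Thus $r\le2k^2H\sqrt{rH}$, that is, $r\le4k^4H^3$.
\end{proof}

\subsection{The linear term}\label{s:linear}

A \emph{witness} consists of a component $F$, an initial path $u$ to a state of $F$, a path $\sigma$ in $F$ of length at most $|Q|^2$ that continues $u$, and finitely many triples $(\alpha_i,\beta_i,\nu_i)$.
Here $\alpha_i$ is a prefix of $\sigma$, $\beta_i$ is a simple cycle in $F$ that starts where $u\alpha_i$ ends, and $\nu_i\ge0$ is real.
With $x=\sum_i\nu_i\beta_i$, we require:
\begin{enumerate}[label=(C\arabic*)]
\item $\sum_i\nu_i|\beta_i|=1$, and $B(c,x)=0$ for all $c\in C_F$;
\item $[\beta_i,\beta_j]=0$ for all $i,j$.
\end{enumerate}
The \emph{value} of the witness is
\begin{equation}\label{eq:witness}
\sum_i\nu_i\,w(u\alpha_i,\beta_i,u\sigma)=B(u,x)+\sum_i\nu_i\,w(\alpha_i,\beta_i,\sigma).
\end{equation}

It suffices to check (C1) on a basis of the space of circulations in $F$. So (C1) consists of at most $|\delta|+1$ linear equations in $\nu$, and they do not depend on $u$.
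The value is linear in $\nu$. Without increasing it, we may therefore replace $\nu$ with a vertex of the polytope defined by (C1).
We call the resulting witness \emph{small}: it has at most $|\delta|+1$ triples with $\nu_i\neq0$, and these $\nu_i$ are rationals of polynomial size.

\begin{lemma}\label{l:sound}
If there is a witness of value $v$, then some computation has value at most $v$.
\end{lemma}
\begin{proof}
We may assume that $\nu$ is rational. For a common denominator $N$, let $\eta_N$ be $\sigma$ with $N\nu_i$ copies of $\beta_i$ inserted after $\alpha_i$, for every $i$.
Delete these copies from left to right. By (C2) and (C1), their $\Phi$ equals $\frac12N^2B(x,x)=0$.
So $\Sum(u\eta_N)=\Sum(u\sigma)+Nv$, while $|\eta_N|=N+|\sigma|$.

Inserting a cycle $c$ in $F$ between $u$ and $\eta_N$ adds $\Sum(c)+B(u,c)+B(c,\sigma+Nx)$. By (C1), this does not depend on $N$.
Hence the average cost of $uc\eta_N$ tends to $v$ for every fixed $c$.
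Let $\gamma$ be a path in $F$ from the end of $\sigma$ to its start. Then $u\eta_{N_1}\gamma\eta_{N_2}\gamma\cdots$ has value at most $v$ if the $N_j$ grow fast enough.
\end{proof}

\begin{lemma}\label{l:complete}
Suppose that no component is negative. If a computation has value $v<\infty$, then $v>-\infty$ and there is a witness of value at most $v$.
\end{lemma}
\begin{proof}
Let $F$ be the set of transitions taken infinitely often, and let $u$ be a prefix after which only $F$ is used. Let $\rho_n$ consist of the next $n$ transitions.
By~\eqref{eq:approx}, there is $K$ with $\Sum(\rho)\ge-K|\rho|$ for all paths $\rho$ in $F$. In particular $v>-\infty$.
Let $n$ range over an infinite set on which $\Sum(u\rho_n)/n\to v$ and $\rho_n/n$ converges to some $x\in C_F$. Let $S$ be the support of $x$.

\emph{Step 1: $B(c,x)=0$ for all $c\in C_F$.}
Let $c_1,\ldots,c_p$ be the cycle decomposition of $\rho_n$. Since $\Sum(\rho_n)=O(n)$, also $\Phi(c_1,\ldots,c_p)=O(n)$. For $t>0$,
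\[
0\le n^{-2}\,\Phi(tnc,c_1,\ldots,c_p)\longrightarrow\tfrac12t^2B(c,c)+tB(c,x).
\]
Letting $t\to0$ gives $B(c,x)\ge0$ for all $c\in C_F$.

For any $m$, some cycle $\gamma$ is a prefix of all long $\rho_n$ and contains every transition of $F$ at least $m$ times.
Writing $\rho_n=\gamma\rho'$, we get $\Sum(u\rho_n)\ge\Sum(u\gamma)+B(u+\gamma,\rho')-Kn$. So $B(\gamma,x)\le v+K-B(u,x)$.
For a simple cycle $c$ in $F$ we have $\gamma-mc\in C_F$, and hence $mB(c,x)\le B(\gamma,x)$. As $m$ is arbitrary, $B(c,x)=0$.

\emph{Step 2: $[\beta,c]\ge0$ for every cycle $\beta$ in $S$ and all $c\in C_F$.}
Let $y$ be a positive multiple of $\beta$ with $x-y\in C_F$. By~\eqref{eq:Phi} and Step~1, for $t>0$,
\[
\Phi(y,tc,x-y)=\tfrac12[y,x]+t[y,c]+\tfrac12t^2B(c,c),\qquad \Phi(x-y,y)=-\tfrac12[y,x].
\]
Both numbers are nonnegative. Add them and let $t\to0$.

This has two consequences. First, $[\beta,\beta']=0$ for cycles $\beta,\beta'$ in $S$, by antisymmetry.
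Second, postponing a cycle of $S$ never increases the total cost: replacing a factor $\beta c$ with $c\beta$, where $c$ is a cycle in $F$, decreases $\Sum$ by $[\beta,c]$.

\emph{Step 3: postponing cycles.}
Let $q_1,\ldots,q_r$ be the states of $\rho_n$ in the order of their last visits, and cut $\rho_n$ at these visits.
This gives $\rho_n=\sigma_1D_1\cdots\sigma_rD_r$, where $\sigma_i$ ends in $q_i$ and each $D_i$ is initially empty.
Every state entered by a transition of $\sigma_i$ is some $q_j$ with $j\ge i$.
While some $\sigma_i$ has a factor that is a simple cycle in $S$, starting in $q_j$ say, move this factor to the beginning of $D_j$. By Step~2, $\Sum$ does not increase.
At the end, any $|Q|$ consecutive transitions of any $\sigma_i$ include one outside $S$.
Since $\rho_n$ has $o(n)$ such transitions, the $\sigma_i$ have total length $o(n)$.

\emph{Step 4: the witness.}
Now delete cycles from left to right. Reduce $\sigma_1$ to an acyclic path $\sigma_1'$ by its cycle decomposition, delete the cycles of $D_1$, continue with $\sigma_2$, and so on.
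Put $\alpha_i=\sigma_1'\cdots\sigma_i'$ and $\sigma=\alpha_r$.
When a cycle is deleted, at most $|u|+|Q|^2$ transitions precede it, so its term $w$ is bounded.
Let $m_{i,\beta}$ be the number of copies of $\beta$ in $D_i$. Since $\Phi\ge0$, Lemma~\ref{l:deletion} gives
\[
\Sum(u\rho_n)\ge\sum_{i,\beta}m_{i,\beta}\,w(u\alpha_i,\beta,u\sigma)-o(n).
\]
Pass to a subsequence on which the paths $\alpha_i$ are fixed and $m_{i,\beta}/n\to\nu_{i,\beta}$. Then $\sum\nu_{i,\beta}\beta=x$.
By Steps~1 and~2, the triples $(\alpha_i,\beta,\nu_{i,\beta})$ form a witness, and its value is at most $v$.
\end{proof}

\Paragraph{Summary}
We obtain the upper bounds of Theorem~\ref{th:main}. The algorithm accepts if one of two nondeterministic tests succeeds.
\begin{itemize}
\item \emph{Test 1.} Guess a component and a sequence of at most $4k^4H^3+2$ simple cycles in it. Verify that $\Phi(t_1c_1,\ldots,t_pc_p)\le-1$ for some $t\ge0$. Feasibility of one quadratic inequality over a rational polyhedron is in \NP~\cite{Vav90}.
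\item \emph{Test 2.} Guess a small witness except for $u$, and check (C1) and (C2). For the average-value problem, also check that some $u$ makes~\eqref{eq:witness} at most $\lambda$. This is a shortest-path problem with transition weights $B(e,x)$.
\end{itemize}
The algorithm is sound by Lemmas~\ref{l:negative} and~\ref{l:sound}, and complete by Lemmas~\ref{l:short} and~\ref{l:complete}.
Test~2 takes polynomial time. Test~1 takes time polynomial in the input size and $H$. We can take $H$ exponential under binary encoding and polynomial under unary encoding.

\subsection{Hardness}\label{s:hard}

The vector $x$ of a witness is nonzero and satisfies $B(x,x)=0$. So Lemma~\ref{l:complete} has the following consequence.

\begin{lemma}\label{l:infinite}
If no component is negative, and $B(x,x)>0$ for every nonzero nonnegative circulation $x$, then all computations have value $\infty$.
\end{lemma}

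This gives the unary lower bound. The reduction from 3-SAT in~\cite[Section~4.3]{CHO19} uses only updates and labels with entries in $\{0,1\}$.
For a satisfiable formula it yields a computation of value $0$. For an unsatisfiable one it yields $B(c,c)>0$ for all simple cycles $c$. As $B$ is nonnegative on nonnegative vectors, Lemma~\ref{l:infinite} applies.

For the binary lower bound, we first show that a quadratic optimization problem with exponentially many stages is hard.
We then build a VASS in which an optimal sequence of cycles passes through the stages in order.

\subsubsection{The chain problem}

An instance of the \emph{chain problem} consists of $n\ge2$ in unary and rational quadratic forms $\gin,\gout$ on $\R^d$ and $h$ on $\R^d\times\R^d$. Put $N=2^{n-1}-1$.
A \emph{chain} is a sequence $0\le X_0\le\cdots\le X_N$ in $\R^d$. Its \emph{weight} is
\[
\gin(X_0)+\sum_{i=1}^Nh(X_{i-1},X_i)+\gout(X_N).
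\]
The question is whether some chain has negative weight.

\begin{lemma}\label{l:chain}
The chain problem is \NEXP-hard.
\end{lemma}
\begin{proof}
We reduce from a bounded correspondence problem: given $n$ in unary and pairs $(u_0,v_0),\ldots,(u_m,v_m)$ of words over $\{1,2\}$, are there $t_1,\ldots,t_N\in\{1,\ldots,m\}$ with $u_0u_{t_1}\cdots u_{t_N}=v_0v_{t_1}\cdots v_{t_N}$?
This problem is \NEXP-hard by the textbook reduction from Turing machines to the modified Post correspondence problem~\cite{HMU06}.
That reduction applies to nondeterministic machines. It yields no solution for a rejected input, and a solution with $O(T^2)$ pairs for an input accepted in time and space $T$. A pair of empty words pads solutions to length $N$.

We use the matrix encoding of Paterson~\cite{Pat70}. Let $\bar u$ be the value of $u$ in base $3$; it determines $u$. Put $y=(\bar u_0,\bar v_0,1)$ and
\[
A_t=\frac1\kappa\begin{pmatrix}3^{|u_t|}&0&\bar u_t\\0&3^{|v_t|}&\bar v_t\\0&0&1\end{pmatrix},
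\]
where the integer $\kappa$ is large enough that all $A_t$ have operator norm at most $1$.
Then $A_{t_N}\cdots A_{t_1}y=\kappa^{-N}(\bar u,\bar v,1)$, where $u,v$ are the two concatenations.

Let $X_i=(Y_i^+,Y_i^-,S_i^1,\ldots,S_i^m)$ consist of $m+2$ vectors in $\R^3$. Put $Y_i=Y_i^+-Y_i^-$ and $z_i^t=S_i^t-S_{i-1}^t$.
As the chain varies, the $Y_i$ are arbitrary real vectors and the $z_i^t$ are arbitrary nonnegative vectors. With $|z|$ denoting the sum of the entries of $z$, define
\begin{align*}
\gin(X_0)&=\|Y_0-Y_0[3]\,y\|^2,\\
h(X_{i-1},X_i)&=\Big\|Y_{i-1}-\sum_tz_i^t\Big\|^2+\Big\|Y_i-\sum_tA_tz_i^t\Big\|^2+\sum_{t}\sum_{t'\ne t}|z_i^t|\,|z_i^{t'}|,\\
\gout(X_N)&=\frac{2(Y_N[1]-Y_N[2])^2-Y_N[3]^2}{36(N+1)} .
\end{align*}

Given a solution, take $Y_0=y$, $Y_i=A_{t_i}Y_{i-1}$, $z_i^{t_i}=Y_{i-1}$, and $z_i^t=0$ for $t\ne t_i$. Then $\gout$ is negative and all other terms vanish.

Suppose that there is no solution, and take any chain. Let $h_i=h(X_{i-1},X_i)\ge0$ and $P=\gin(X_0)+\sum_ih_i$.
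Let $t_i$ maximize $|z_i^t|$, and put $b_i=\sum_{t\ne t_i}|z_i^t|$. By the choice of $t_i$, the third term of $h_i$ is at least $b_i^2$. Hence
\[
\|Y_i-A_{t_i}Y_{i-1}\|\le\Big\|Y_i-\sum_tA_tz_i^t\Big\|+2b_i+\Big\|\sum_tz_i^t-Y_{i-1}\Big\|\le\sqrt{6h_i}.
\]
Let $Y^*=Y_0[3]\,A_{t_N}\cdots A_{t_1}y$ and $e=\|Y_N-Y^*\|$. The matrices do not expand errors, so $e\le\sqrt{\gin(X_0)}+\sum_i\sqrt{6h_i}$, and thus $e^2\le6(N+1)P$.
As $t_1,\ldots,t_N$ is not a solution, $|Y^*[3]|\le|Y^*[1]-Y^*[2]|$.
Therefore $|Y_N[3]|\le|Y_N[1]-Y_N[2]|+\sqrt3\,e$, which gives $Y_N[3]^2\le2(Y_N[1]-Y_N[2])^2+6e^2$.
So $\gout(X_N)\ge-P$, and the weight is nonnegative.
\end{proof}

\subsubsection{The clock}

Fix an instance of the chain problem. A \emph{slot} is a number $a\in\{0,\ldots,2N+1\}$, with binary digits $a_1\cdots a_n$, most significant first.
Put $r_0(a)=1$, $r_j(a)=(-1)^{a_j}$ and $s_j(a)=r_{j-1}(a)r_j(a)$. Define
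\[
B_j(a,b)=2r_{j-1}(a)s_j(b)+2^{1-j}\big(1-s_j(a)-s_j(b)\big),\qquad B_\clk=\sum_{j=1}^n8^{n(n-j)}B_j .
\]
We extend such functions bilinearly to formal linear combinations. Each then has its own bracket and its own $\Phi$, which we mark with the same subscript.
The next lemma says that $B_\clk$ favors visiting the slots in increasing order and spending equal time in each.

\begin{lemma}\label{l:clock}
(1)~If $a<b$, then $[a,b]_\clk\le-4$.
(2)~List the slots in increasing order, with multiplicities $\tau_a\ge0$ of sum $T$. Then $\Phi_\clk\ge\max_a(\tau_a-2^{-n}T)^2$, and $\Phi_\clk=0$ if all $\tau_a$ are equal.
\end{lemma}

The proof is in the appendix.

\subsubsection{The reduction}

We first separate the two arguments of $h$. Write $h(X,X')=h_1(X)+h_2(X')+MX\cdot X'$ for a matrix $M$, and put
\begin{align*}
h^-(X,Z)&=h_1(X)-\tfrac12\|MX\|^2+\|MX-Z\|^2,\\
h^+(X',Z)&=h_2(X')-\tfrac12\|X'\|^2+\|X'+Z\|^2.
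\end{align*}
Since $\min_Z(\|p-Z\|^2+\|p'+Z\|^2)=\frac12\|p+p'\|^2$, we have
\begin{equation}\label{eq:split}
h(X,X')=\min_{Z\in\R^d}\big(h^-(X,Z)+h^+(X',Z)\big).
\end{equation}
Assign to each slot $a$ a quadratic form $q_a$ in $(X,Z)\in\R^{2d}$:
\[
q_0=\gin(X),\qquad q_{2i-1}=h^-,\quad q_{2i}=h^+\quad(1\le i\le N),\qquad q_{2N+1}=\gout(X).
\]
Let $R_a=\sum_{b\ge a}q_b$. Explicitly,
\begin{equation}\label{eq:R}
R_a=\gout+(N-\lfloor a/2\rfloor)(h^-+h^+)+(1-a_n)\,q_a .
\end{equation}
We also write $R_a(\cdot,\cdot)$ for the symmetric bilinear form with $R_a(v,v)=R_a(v)$.

A \emph{letter} is a pair $(a,v)$ of a slot and a \emph{direction} $v\in\R^{2d}$.
For even $a$, the directions are $0$ and the standard basis vectors of the $X$-part. For odd $a$, they are $0$, the standard basis vectors of the $Z$-part, and their negatives.
On letters, define
\[
B_\dat\big((a,v),(b,v')\big)=2R_b(v,v'),\qquad B_*=W\cdot B_\clk+B_\dat .
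\]
Here $B_\clk$ ignores directions, and $W$ is a positive integer that bounds $|B_\dat|$ on all pairs of letters. By~\eqref{eq:R}, such a $W$ is computable in polynomial time.

\begin{lemma}\label{l:realize}
In polynomial time one can construct a strongly connected integer-valued VASS with updates in $\{-1,0,1\}^k$, and a cost function, such that the simple cycles correspond (up to rotation) to the letters, and $B$ is a positive multiple of $B_*$ on them.
\end{lemma}

A simple cycle of this VASS picks a direction and then the $n$ bits of a slot. The details are in the appendix.

\begin{proof}[Proof of the \NEXP{} lower bound in Theorem~\ref{th:main}]
Consider a sequence of positive multiples of letters.
If two letters have slots $a<b$, their bracket for $B_*$ is at most $-4W+2W<0$. If they have the same slot, it is $0$.
By~\eqref{eq:Phi}, sorting the sequence by slots does not increase $\Phi_*$.

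Take a sorted sequence. A term $t\cdot(a,v)$ moves a point of $\R^{2d}$, initially $0$, from its position $P$ to $P+tv$.
Its contribution to $\Phi_\dat$ is $2R_a(P,tv)+R_a(tv)=R_a(P+tv)-R_a(P)$.
Let $P_a$ be the position after all terms with slot at most $a$, and let $P_{-1}=0$. Then
\[
\Phi_\dat=\sum_a\big(R_a(P_a)-R_a(P_{a-1})\big)=\sum_aq_a(P_a).
\]
Even slots increase $X$ and odd slots change $Z$. So $P_{2i}=(X_i,Z_i)$ and $P_{2i-1}=(X_{i-1},Z_i)$, where $X_0,\ldots,X_N$ can be any chain and $Z_1,\ldots,Z_N$ can be any vectors.
By~\eqref{eq:split}, $\Phi_\dat$ is at least the weight of this chain, with equality for suitable $Z_i$.

Suppose that some chain has negative weight. Choose a sorted sequence with $\Phi_\dat<0$, and add letters $(a,0)$ until all slots have equal multiplicity.
Then $\Phi_\clk=0$ and $\Phi_*<0$. By Lemma~\ref{l:negative}, some computation has value $-\infty$.

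Suppose that no chain has negative weight. Then $\Phi_\clk\ge0$ and $\Phi_\dat\ge0$ on sorted sequences, so no component is negative.
Write a nonzero nonnegative circulation $x$ as the sum of a sorted sequence $x_1,\ldots,x_p$ of positive multiples of letters. By~\eqref{eq:Phi},
\[
B_*(x,x)=2\Phi_*(x_1,\ldots,x_p)+\sum_{i<j}[x_j,x_i]_* ,
\]
and both summands are nonnegative. If two different slots occur, the second is positive. If only one slot occurs, the first is positive by Lemma~\ref{l:clock}(2).
By Lemma~\ref{l:infinite}, all computations have value $\infty$.
\end{proof}

\section{General cost functions and $\VASS(\N)$}\label{s:natural}

As in~\cite{CHO19}, we simulate a zero test by charging the tested counter.
A finite average tolerates some incorrect tests. We therefore force the simulation to run at a growing scale, at which the errors vanish.

\begin{theorem}\label{th:undec}
The finite-value problem for $\VASS(\N)$ with general cost functions is undecidable.
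\end{theorem}
\begin{proof}
We reduce from the halting problem for a deterministic two-register Minsky machine that starts with empty registers and empties them before halting.
We describe it by \emph{rules}, each with a source and a target location. A rule increments a register, decrements it, tests it for zero, or does nothing.
A conditional instruction gives one zero-test rule and one decrement rule.
Add a \emph{restart} rule that leads from the halting location to the initial one and tests both registers.
By inserting idle rules, we ensure that the sets $\{\text{source},\text{target}\}$ have two elements and differ for different rules.

\emph{The construction.}
The VASS has a counter for each register, a counter $p_\ell$ for each location $\ell$, and a timer that every transition increments. The \emph{mass} is $\sum_\ell p_\ell$.
The first transition increments the counter of the initial location and enters a \emph{hub} state. The cost in the hub is the timer.

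For every rule $\theta$ there is a state with transitions from and to the hub, and with a self-loop.
Apart from the timer, only the self-loop changes counters. Its update $u_\theta$ performs the register update of $\theta$, subtracts $1$ from the source counter, and adds $1$ to the target counter; for the restart it adds $2$.
The cost in this state is the sum of the counters in a set $Z_\theta$. This set consists of the registers tested by $\theta$ and all $p_\ell$ other than those of the source and the target. Note that $u_\theta$ vanishes on $Z_\theta$.

\emph{The machine halts.}
In round $j=0,1,\ldots$, follow the halting run and then the restart, taking each self-loop $2^j$ times.
Only the hub has nonzero cost. Round $j$ has length $\Theta(2^j)$ and visits the hub a constant number of times, at cost $O(2^j)$ each. So the value is finite.

\emph{The machine does not halt.}
Suppose that for some $C\in\N$ and infinitely many $n$, the first $n$ configurations of a computation cost at most $Cn$. Fix $0<\varepsilon<1/(8C+4)$.
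Between positions $\varepsilon n$ and $n$, the hub is visited at most $C/\varepsilon$ times.
So this window consists of boundedly many \emph{phases}, each iterating one self-loop, and boundedly many other steps.

Divide the counters and the lengths of the phases by $n$, and ignore the timer.
On a subsequence, the rules $\theta_1,\ldots,\theta_r$ of the phases are fixed and all these quantities converge.
We obtain nonnegative real vectors $z_0,\ldots,z_r$ with $z_i=z_{i-1}+d_iu_{\theta_i}$ and $d_i\ge0$. They have three properties.
\begin{enumerate}[label=(\roman*)]
\item The mass of $z_0$ is at most $\varepsilon$, since a transition increases the mass by at most $1$.
\item If $d_i>0$, then $z_{i-1}$ vanishes on $Z_{\theta_i}$. Otherwise the cost of the phase would be quadratic in $n$.
\item Some $d_i$ is at least $1/(4C+2)$, since the hub is visited at most $2C$ times between positions $n/2$ and $n$.
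\end{enumerate}
Drop the phases with $d_i=0$, and merge adjacent phases with the same rule.
After a phase its target counter is positive. If its source counter were positive too, then by (ii) the next phase would have the same rule. So every phase except the last empties its source.

Consider a restart that is not the last phase. It ends in $m$ times the initial configuration of the machine, for some $m>0$.
From $m$ times a configuration of the machine, nonnegativity and (ii) allow only the rule that the machine executes. Unless this phase is the last, it has length $m$ and ends in $m$ times the next configuration.
As the machine does not halt, no second restart occurs.

Only a restart changes the mass, and it at most doubles it. So the mass never exceeds $2\varepsilon$.
A phase is no longer than the mass at its start. Hence all $d_i\le2\varepsilon<1/(4C+2)$, which contradicts (iii).
\end{proof}

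\section{Conclusion}

We have answered the three questions left open in~\cite{CHO19}.
For uniform cost functions, the regular and unrestricted average-value problems have the same complexity.
For general cost functions, dropping regularity moves both integer-valued problems from \NP{} to \NEXP{} under binary encoding, and makes the natural-valued finite-value problem undecidable.
Our \NEXP{} lower bound uses an unbounded number of counters. We have not determined the exact complexity for a fixed number of counters under binary encoding.

\appendix
\section{Full proofs of the remaining lemmas}

\begin{proof}[Proof of Lemma~\ref{l:clock}]
(1)~We have $[a,b]_j=2r_{j-1}(a)r_{j-1}(b)\big(r_j(b)-r_j(a)\big)$.
Let $j$ be the first position at which $a$ and $b$ differ. Then $[a,b]_i=0$ for $i<j$, $[a,b]_j=-4$, and $[a,b]_i\le4$ for $i>j$.
The weight $8^{n(n-j)}$ exceeds the sum of all later weights by at least $1$.

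(2)~For a binary word $y$ of length at most $n$, let $\tau_y$ be the total multiplicity of the slots with prefix $y$.
Put $\varepsilon_y=\tau_y-2^{-|y|}T$ and $e_j=\max_{|y|=j}|\varepsilon_y|$. Note that $e_0=0$.

Fix $j\ge1$ and put $c=2^{-j}T$. Below, $y$ and $y'$ range over the words of length $j-1$, ordered lexicographically, and $r(y)$ is the value of $r_{j-1}$ on the slots with prefix $y$. Define
\[
A_y=r(y)\Big(\sum_{y'<y}r(y')\tau_{y'}-c\Big),\qquad \xi_y=r(y)\sum_{y'<y}r(y')\varepsilon_{y'} .
\]
The signs $r(y')$ alternate, starting with $+1$, and $\tau_{y'}=2c+\varepsilon_{y'}$. Hence $A_y=\xi_y-c$.

The function $B_j$ depends only on the first $j$ bits, and $s_j$ equals $r(y)$ on the prefix $y0$ and $-r(y)$ on the prefix $y1$. Expanding the definition of $\Phi_j$ gives
\begin{align*}
\Phi_j&=2^{-j}T^2+\sum_y\Big(2A_y\tau_{y0}+\tau_{y0}^2-2(A_y+\tau_{y0})\tau_{y1}-\tau_{y1}^2\Big)\\
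&=\sum_y\Big(2c^2+2(A_y+\tau_{y0})^2-A_y^2-(A_y+\tau_y)^2\Big)\\
&=\sum_y\Big(2(\xi_y+\varepsilon_{y0})^2-\xi_y^2-(\xi_y+\varepsilon_y)^2\Big).
\end{align*}
In the last step, the linear terms add up to $-2c\sum_y\varepsilon_y=0$. In particular, $\Phi_j=0$ if all $\tau_a$ are equal.

Let $\mu=\max_y|\xi_y+\varepsilon_{y0}|$. Both $|\xi_y|$ and $|\xi_y+\varepsilon_y|$ are at most $2^{j-1}e_{j-1}$.
From $\varepsilon_{y0}=(\xi_y+\varepsilon_{y0})-\xi_y$ and $\varepsilon_{y1}=(\xi_y+\varepsilon_y)-(\xi_y+\varepsilon_{y0})$ we get $e_j\le\mu+2^{j-1}e_{j-1}$. Therefore
\[
\Phi_j\ge2\mu^2-2\cdot8^{j-1}e_{j-1}^2\ge e_j^2-(2\cdot4^{j-1}+2\cdot8^{j-1})\,e_{j-1}^2\ge e_j^2-8^ne_{j-1}^2 .
\]
Multiply by $8^{n(n-j)}$ and sum over $j$. The right-hand sides telescope to $e_n^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:realize}]
Put $\varphi(a,v)=(r_0(a),\ldots,r_{n-1}(a),s_1(a),\ldots,s_n(a),v)$. This vector has entries in $\{-1,0,1\}$.
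Since $r_0=1$, the definitions give $B_*\big((a,v),(b,v')\big)=\varphi(a,v)\cdot\psi(b,v')$ for a rational vector $\psi(b,v')$.
Its entries are affine combinations of the $s_j(b)$, followed by the coefficients of the linear form $2R_b(\cdot,v')$.

Set $a_0=0$. By~\eqref{eq:R} and $\lfloor a/2\rfloor=\sum_{j<n}2^{n-1-j}a_j$, each of $\varphi(a,v)$ and $\psi(a,v)$ is a sum of $n+1$ vectors that are computable in polynomial time.
For $1\le j\le n$, the $j$-th summand depends only on $(v,j,a_{j-1},a_j)$. The last summand depends only on $v$, on $a_n$, and on whether $a=0$.
For $\varphi$ we take summands with disjoint supports.

Build a graph with an initial state and states $(v,j,a_j,f)$ for $0\le j\le n$, where the flag $f$ records whether all bits chosen so far are $0$.
An edge from the initial state picks $v$. An edge from level $j-1$ to level $j$ picks $a_j$.
An edge from level $n$ returns to the initial state, provided that $v$ is a direction for the parity $a_n$.
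Keep only the states that lie on a cycle through the initial state.
The simple cycles now correspond to the letters, and each summand above belongs to one edge.

Subdivide every edge. Give one half the summand of $\varphi$ as its update, and label the new state with the summand of $\psi$. All other updates and labels are $0$.
The cycle of a letter then has $\gain=\varphi$ and $\vals=\psi$.
Multiply all labels by a common denominator.
Finally, add a negated copy of every counter, and move each negative coefficient, with its sign reversed, to the copy. This makes the labels natural and leaves $B$ unchanged.
\end{proof}

\end{document}
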